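\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bigOh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\title[The Hopfield Barrier for Position and Steepness]{The Hopfield Barrier for the Position and Steepness of an Input--Output Response}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hill function, Hopfield barrier, Markov process, detailed balance, variance, Matrix-Tree Theorem.}
\subjclass[2020]{92C40; 26D05 60J28 05C20}

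\begin{document}

\begin{abstract}
Martinez-Corral, Nam, DePace and Gunawardena found numerically that the position and steepness of an equilibrium response with $m$ binding sites lie in a region with a cusp, which approaches the values of the Hill function $x^m/(1+x^m)$ but never exceeds them.

We prove this barrier for every $m$. For $m\ge2$, the product of position and steepness is at most $(m^2-1)/(4m)$, and the deficit in this inequality bounds the uniform distance to a Hill function, with a constant independent of $m$. For $m\ge3$, we determine the region exactly near the Hill point. The cusp turns out to be a corner between two explicit curves.

Away from equilibrium, the inequality holds with $m$ replaced by a number read off from the spanning trees of the underlying graph.
\end{abstract}

\maketitle

\section{Introduction}

We study the steady-state output of a finite Markov process as a function of the concentration $x$ of an input ligand. If the process is at thermodynamic equilibrium and the ligand binds at $m$ sites, this response has the form
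\begin{equation}\label{eq:response}
r(x)=\frac{\alpha_0+\alpha_1x+\dots+\alpha_mx^m}{\beta_0+\beta_1x+\dots+\beta_mx^m},
\qquad 0\le\alpha_i\le\beta_i.
\end{equation}
Its sharpness is described by two numbers. The concentration is rescaled so that the response first reaches the middle of its range at $1$. The \emph{steepness} $s(r)$ is then the largest absolute slope, and the \emph{position} $p(r)$ is the place where this slope occurs. The question is whether a response can have both a larger position and a larger steepness than the Hill function $H_m(x)=x^m/(1+x^m)$.

Estrada, Wong, DePace and Gunawardena~\cite{Estrada} observed numerically that this does not happen in certain models of gene regulation. Following Hopfield's work on proofreading~\cite{Hopfield}, a limit that can only be overcome by spending energy is called a \emph{Hopfield barrier}. In~\cite{MNDG}, Martinez-Corral, Nam, DePace and Gunawardena reduce general equilibrium models to~\eqref{eq:response} and compute the region $\Omega_m$ of all pairs $(p(r),s(r))$ numerically for $m=4$ and $m=6$. They find a cusp at the point given by $H_m$, and propose that $H_m$ is the Hopfield barrier for every $m$.

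Rigorous results are known for other measures of sharpness. Owen and Horowitz~\cite{OwenHorowitz} bound logarithmic sensitivities, at and away from equilibrium. The closest work to ours is that of Stephan~\cite{Stephan}, who proves that $x|r'(x)|\le m/4$, with equality only for Hill functions, and leaves the relation to position and steepness open. His inequality gives
\[
p(r)s(r)\le\frac m4,\qquad\text{whereas}\qquad p(H_m)s(H_m)=\frac m4-\frac1{4m}.
\]
So for no $m\ge2$ does it exclude responses which beat $H_m$ in both coordinates.

We close this gap and obtain the barrier in its original form. As in~\cite{Stephan}, we regard the terms of a polynomial as a probability distribution and use the variance bound of Bhatia and Davis~\cite{BhatiaDavis}. The additional ingredient is the second derivative. It vanishes at the steepest point, and it is governed by the difference of two variances. A large slope makes these variances small. This keeps the response away from the value $1/2$ at its steepest point, by exactly the amount needed.

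The definitions are collected in Section~\ref{sec:prelim} and the results in Section~\ref{sec:main}. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:proofs} contains the proofs.

The sharp inequality and its stability version form Theorem~\ref{thm:barrier}, and the barrier is Corollary~\ref{cor:barrier}. In Theorem~\ref{thm:corner}, we show that near the Hill point, the whole of $\Omega_m$ is produced by one family with two parameters. We do not determine the boundary of $\Omega_m$ far from that point. In Theorem~\ref{thm:markov}, we transfer the inequality to Markov processes, with and without detailed balance.

\section{Preliminaries}\label{sec:prelim}

For an integer $m\ge1$, let $\cR_m$ be the set of non-constant functions
\[
r=\frac{A}{A+B},
\]
where $A$ and $B$ are nonzero polynomials of degree at most $m$ with nonnegative coefficients. These are the non-constant functions of the form~\eqref{eq:response}. Each of them is rational and bounded on $(0,\infty)$. It therefore extends analytically to $0$, and its derivative tends to $0$ at infinity.

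\begin{definition}[\cite{MNDG}]
Let $r\in\cR_m$. The \emph{half point} $x_{1/2}$ is the least $x>0$ with $r(x)=(\inf r+\sup r)/2$. The \emph{steepest point} $x_*$ is the least point at which $|r'|$ attains its maximum on $[0,\infty)$. The \emph{position} and the \emph{steepness} of $r$ are
\[
p(r)=\frac{x_*}{x_{1/2}},\qquad s(r)=x_{1/2}\,|r'(x_*)|.
\]
We put $\Omega_m=\{(p(r),s(r)):r\in\cR_m\}$.
\end{definition}

Both numbers are unchanged if $r(x)$ is replaced by $1-r(x)$, or by $r(Kx)$ with $K>0$. Their product $x_*|r'(x_*)|$ does not involve the half point.

The definition also applies to $H_h(x)=x^h/(1+x^h)$ for real $h\ge1$. It gives the \emph{Hill point} $P_h=(p_h,s_h)$, where $P_1=(0,1)$ and, for $h>1$,
\[
p_h=\Big(\frac{h-1}{h+1}\Big)^{1/h},\qquad s_h=\frac{c_h}{p_h},\qquad c_h=\frac{h^2-1}{4h}.
\]
We put $c_1=0$. The curve $h\mapsto P_h$ is the \emph{Hill line}. A \emph{Hill function of order $m$} is a function $H_m(Kx)$ or $1-H_m(Kx)$ with $K>0$. Since we allow vanishing coefficients, these functions belong to $\cR_m$.

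\begin{definition}
A \emph{model} is a continuous-time Markov process on a finite strongly connected digraph, together with output weights $\lambda_i\in[0,1]$ on its states. An edge $e$ has the rate $k_ex^{\eps(e)}$ with $k_e>0$ and $\eps(e)\in\{0,1\}$. It is an \emph{input edge} if $\eps(e)=1$. The \emph{response} is $r(x)=\sum_i\lambda_i\pi_i(x)$, where $\pi(x)$ is the stationary distribution.
\end{definition}

We only consider models whose response is not constant.

\begin{definition}
A model is an \emph{equilibrium model with $m$ binding sites} if the following conditions hold.
\begin{itemize}
\item Every state $i$ has an occupancy $n_i\in\{0,\dots,m\}$. The occupancy changes by at most $1$ along an edge, and it increases exactly along the input edges.
\item Every edge has a reverse edge, and the product of the rates around any cycle equals the product around the reversed cycle.
\end{itemize}
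\end{definition}

The number of states is arbitrary, so conformations and further ligands of fixed concentration are allowed.

\section{Main results}\label{sec:main}

We begin with the inequality for rational functions. We then describe $\Omega_m$ near the Hill point, and finally return to Markov processes.

\subsection{The barrier}

\begin{theorem}\label{thm:barrier}
Let $m\ge2$ and $r\in\cR_m$. Then
\begin{equation}\label{eq:main}
p(r)s(r)\le c_m=\frac{m^2-1}{4m},
\end{equation}
with equality if and only if $r$ is a Hill function of order $m$. Moreover, there is a Hill function $H$ of order $m$ with
\begin{equation}\label{eq:stability}
\sup_{x\ge0}|r(x)-H(x)|\le96\,\big(c_m-p(r)s(r)\big).
\end{equation}
\end{theorem}

The response need not be monotone, and it need not cover the whole range from $0$ to $1$. By~\eqref{eq:stability}, a response whose two sharpness measures are close to those of $H_m$ is close to a Hill function at every concentration.

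\begin{corollary}\label{cor:barrier}
Let $m\ge1$ and $r\in\cR_m$. If $p(r)\ge p_m$ and $s(r)\ge s_m$, then $r$ is a Hill function of order $m$, and both inequalities are equalities.
\end{corollary}

\begin{remark}
Solving~\eqref{eq:main} for $m$, we see that a response with position $p$ and steepness $s$ needs at least
\[
2ps+\sqrt{1+4p^2s^2}
\]
binding sites at equilibrium. At the Hill point $P_h$, this number is exactly $h$. In particular, $P_h\notin\Omega_m$ for every real $h>m$.
\end{remark}

\subsection{The region near the Hill point}

Let $m\ge3$. We consider the responses
\[
r_{\alpha,\beta}(x)=\frac{\alpha x+x^m}{1+\alpha x+\beta x^{m-1}+x^m},\qquad\alpha,\beta\ge0.
\]
Near $P_m$, we use the coordinates
\[
\xi=\log\frac{p}{p_m},\qquad\eta=\log\frac{c_m}{ps},
\]
in which~\eqref{eq:main} reads $\eta\ge0$. For real $\nu\in[-m,m]$, we define
\[
E(\nu)=\frac{p_m^{-\nu}-1}{\nu},\qquad
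\kappa(\nu)=\frac{(m^2-1)(1-E(\nu))}{m^2+1+2\nu}-1,
\]
where $E(0)=-\log p_m$.

\begin{theorem}\label{thm:corner}
Let $m\ge3$. There are $\delta>0$ and an analytic diffeomorphism $\Psi$ from $(-\delta,\delta)^2$ onto a neighborhood $N$ of $P_m$ such that
\[
\Psi(\alpha,\beta)=\big(p(r_{\alpha,\beta}),s(r_{\alpha,\beta})\big)\quad\text{for }\alpha,\beta\ge0
\]
and
\[
\Omega_m\cap N=\Psi\big([0,\delta)^2\big).
\]
As $P_m$ is approached, the ratio $\xi/\eta$ tends to $\kappa(1-m)>0$ along the boundary curve $\beta=0$, and to $\kappa(m-1)<0$ along the boundary curve $\alpha=0$.

Furthermore, $P_h$ is an interior point of $\Omega_m$ for all $h<m$ sufficiently close to $m$.
\end{theorem}

Thus the cusp seen in~\cite{MNDG} is a corner with a positive angle, and the Hill line leaves $\Omega_m$ through its vertex.

\subsection{Markov processes}

By a \emph{rooted spanning tree} of a model, we mean a spanning tree whose edges all point towards its root. For such a tree $T$, let $\eps(T)$ be its number of input edges.

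\begin{definition}
The \emph{spread} of a model is
\[
\Lambda=\max_T\eps(T)-\min_T\eps(T),
\]
where $T$ runs over all rooted spanning trees with arbitrary roots.
\end{definition}

A rooted tree has at most one edge leaving each state. Hence $\Lambda$ is at most the number of states with an outgoing input edge, which is the size of the support used in~\cite{OwenHorowitz}.

\begin{theorem}\label{thm:markov}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{it:equilibrium} Let $m\ge2$. The response $r$ of every equilibrium model with $m$ binding sites satisfies $p(r)s(r)<c_m$. In particular, $p(r)<p_m$ or $s(r)<s_m$. The pairs $(p(r),s(r))$ of such models come arbitrarily close to $P_m$.
\item\label{it:general} The response $r$ of every model with spread $\Lambda$ lies in $\cR_\Lambda$ and satisfies $p(r)s(r)\le c_\Lambda$.
\end{enumerate}
\end{theorem}

\section{Examples of responses}\label{sec:examples}

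The first example treats the cases computed in~\cite{MNDG}. The other two show that the barrier needs both coordinates, and that it needs equilibrium.

\begin{example}[Four and six binding sites]
Theorem~\ref{thm:corner} gives the following rounded values for the vertex and the two boundary directions.
\[
\begin{array}{c|cccc}
m&p_m&s_m&\kappa(1-m)&\kappa(m-1)\\\hline
4&0.880&1.065&0.219&-0.449\\
6&0.945&1.542&0.233&-0.304
\end{array}
\]
For $m=4$, the two sides of the corner are traced by
\[
\frac{\alpha x+x^4}{1+\alpha x+x^4}\qquad\text{and}\qquad\frac{x^4}{1+\beta x^3+x^4}.
\]
\end{example}

\begin{example}[Exceeding one coordinate]
For $m\ge3$ and small $\alpha>0$, Theorem~\ref{thm:corner} shows that $p(r_{\alpha,0})>p_m$. The steepness alone is unbounded already in $\cR_2$. Indeed, for $\delta>0$, the function
\[
r(x)=\frac13\cdot\frac{x}{\delta+x}+\frac23\cdot\frac{x}{1+x}
\]
lies in $\cR_2$ and increases from $0$ to $1$. Since $r(1/3)<1/2$, we have $s(r)\ge r'(0)/3>1/(9\delta)$. The function is concave, so its position is $0$.
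\end{example}

\begin{example}[One site and two conformations]
Take unbound states $U_1$, $U_2$ and bound states $B_1$, $B_2$, with the rates
\[
U_1\xrightarrow{\ \delta x\ }B_1\xrightarrow{\ 1\ }B_2\xrightarrow{\ 1\ }U_2\xrightarrow{\ 1\ }U_1,
\qquad U_2\xrightarrow{\ x/\delta\ }B_2.
\]
The stationary distribution of $(U_1,B_1,B_2,U_2)$ is proportional to $(1,\delta x,\delta x+x^2,\delta x)$. The probability that the site is bound is therefore
\[
r(x)=\frac{2\delta x+x^2}{1+3\delta x+x^2}.
\]
By Lemma~\ref{lem:continuity} below, $(p(r),s(r))\to P_2$ as $\delta\to0$. This remains true if the three missing reverse edges are added with sufficiently small constant rates.

For all choices of the eight rate constants, the spread is at most $2$. Hence the supremum of $p(r)s(r)$ for this graph is $c_2=3/8$, while $p(r)=0$ at equilibrium. Likewise, by~\eqref{eq:derivatives} below, the supremum of $x|r'(x)|$ is $1/2$. This value is asked for in~\cite[Section~5]{Stephan}.
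\end{example}

\section{Proofs of the theorems}\label{sec:proofs}

We first prove the inequality and its stability. Stability then reduces the description of the corner to a local computation. The statements on Markov processes come last.

\subsection{The barrier}

Let $r=A/(A+B)\in\cR_m$ with $A=\sum_ia_ix^i$ and $B=\sum_ib_ix^i$. For $x>0$, let $\mu_A$ and $V_A$ be the mean and the variance of the distribution on $\{0,\dots,m\}$ with the weights $a_ix^i/A(x)$. Define $\mu_B$ and $V_B$ in the same way.

The first two derivatives of $\log A(e^u)$ with respect to $u=\log x$ are $\mu_A$ and $V_A$, as is classical for binding polynomials (cf.~\cite{Wyman}). Thus $\ell(u)=\log(A(e^u)/B(e^u))$ satisfies
\[
\ell'=\mu:=\mu_A-\mu_B\in[-m,m],\qquad\ell''=V_A-V_B.
\]
We have $r=1/(1+e^{-\ell})$. With $z=1-2r$, differentiation gives
\begin{equation}\label{eq:derivatives}
xr'(x)=\frac{1-z^2}{4}\,\ell',\qquad
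x^2r''(x)=\frac{1-z^2}{4}\big(z\,\ell'^2+\ell''-\ell'\big).
\end{equation}
The first identity alone yields $x|r'(x)|\le m/4$, and equality requires $z=0$. The second one shows that a large slope forces $z>0$ wherever $r$ is convex.

\begin{lemma}\label{lem:convex}
Let $m\ge2$, and let $x>0$ satisfy $r''(x)\ge0$ and $xr'(x)>(m-1)/4$. Then $d=m-\mu$ lies in $[0,1)$, and
\[
xr'(x)\le c_m-\frac{d}{16}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:derivatives}, we have $\mu>m-1$, so $0\le d<1$. A random variable $X$ with values in $[0,m]$ satisfies $X^2\le mX$. This gives the bound $V_A\le\mu_A(m-\mu_A)$ of~\cite{BhatiaDavis}. As $\mu_A\ge\mu>m-1\ge m/2$, it follows that
\[
\ell''\le V_A\le\mu(m-\mu)=\mu d.
\]
Now $r''(x)\ge0$ implies $z\mu^2\ge\mu-\mu d$, that is, $z\mu\ge1-d>0$. Therefore,
\begin{align*}
xr'(x)=\frac{\mu^2-(z\mu)^2}{4\mu}
&\le\frac{(m-d)^2-(1-d)^2}{4(m-d)}\\
&=\frac{(m-1)(m+1-2d)}{4(m-d)}
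=c_m-\frac{(m-1)^2}{4m(m-d)}\,d.
\end{align*}
The coefficient of $d$ is at least $(m-1)^2/(4m^2)\ge1/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Put $\Delta=c_m-p(r)s(r)$. If $p(r)s(r)\le(m-1)/4$, then $\Delta\ge(m-1)/(4m)\ge1/8$. In this case, \eqref{eq:main} is strict, and~\eqref{eq:stability} holds for every $H$.

So assume that $p(r)s(r)>(m-1)/4$. Then $x_*>0$, and hence $r''(x_*)=0$. After rescaling $x$ and possibly interchanging $A$ and $B$, we have $x_*=1$ and $r'(1)=p(r)s(r)$. Lemma~\ref{lem:convex} gives
\[
0\le d\le16\Delta,
\]
which proves~\eqref{eq:main}.

Normalize $A(1)+B(1)=1$, and put $q=A(1)=r(1)$. By~\eqref{eq:derivatives},
\begin{equation}\label{eq:q}
q(1-q)=\frac{r'(1)}{\mu}\ge\frac{m-1}{4m}\ge\frac18.
\end{equation}
Let $q_+$ and $q_-$ be the larger and the smaller of $q$ and $1-q$. Then $q_+/q_-\le1/(q(1-q))-2\le6$. We have $\sum_i(m-i)a_i=q(m-\mu_A)$ and $\sum_iib_i=(1-q)\mu_B$. Since $d=(m-\mu_A)+\mu_B$, this implies
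\begin{equation}\label{eq:coefficients}
\sum_{i<m}a_i+\sum_{i>0}b_i\le q_+d\le16q_+\Delta.
\end{equation}

Let $A_0=qx^m$, $B_0=1-q$ and $H=A_0/(A_0+B_0)$. Any two of the monomials $1,x,\dots,x^m$ differ by at most $M=\max(1,x^m)$. Hence
\[
|A-A_0|+|B-B_0|\le16q_+\Delta M,\qquad A_0+B_0\ge q_-M.
\]
From $(1-r)A=rB$, we obtain
\[
|r-H|=\frac{|(1-r)(A-A_0)-r(B-B_0)|}{A_0+B_0}\le16\,\frac{q_+}{q_-}\,\Delta\le96\Delta.
\]
This is~\eqref{eq:stability}. In particular, $\Delta=0$ forces $r=H$. Conversely, every Hill function of order $m$ gives equality in~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:barrier}]
For $m\ge2$, the assumptions give $p(r)s(r)\ge c_m$, and Theorem~\ref{thm:barrier} applies. Every $r\in\cR_1$ has the form $r(0)+(r(\infty)-r(0))H_1(Kx)$ with $K>0$. Thus $p(r)=0$ and $s(r)=|r(\infty)-r(0)|\le1$, with equality only for Hill functions of order $1$.
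\end{proof}

\subsection{The region near the Hill point}

Let $I=\{\pm1,\dots,\pm m\}$. For $t\in\R^I$, we put $|t|=\sum_\nu|t_\nu|$ and
\[
A_t=x^m+\sum_{\nu<0}t_\nu x^{m+\nu},\qquad
B_t=1+\sum_{\nu>0}t_\nu x^\nu,\qquad
r_t=\frac{A_t}{A_t+B_t}.
\]
We write $t\ge0$ if all coordinates are nonnegative. In this subsection, implicit constants may depend on $m$.

\begin{lemma}\label{lem:continuity}
Let $m\ge2$. As $t\to0$ with $t\ge0$, the half point of $r_t$ tends to $1$, its steepest point tends to $p_m$, and $(p(r_t),s(r_t))\to P_m$. The value $\theta$ of $\log(A_t/B_t)$ at the half point satisfies
\begin{equation}\label{eq:theta}
\theta=2(t_{-m}-t_m)+\bigOh\big(|t|(t_{-m}+t_m)\big).
\end{equation}
\end{lemma}

\begin{proof}
Uniformly for $x\ge0$, we have
\begin{gather*}
A_t=x^m+\bigOh(|t|)(1+x^m),\qquad B_t=1+\bigOh(|t|)(1+x^m),\\
A_t'B_t-A_tB_t'=mx^{m-1}+\bigOh(|t|)(1+x^m)^2.
\end{gather*}
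Thus $r_t\to H_m$ and $r_t'\to H_m'$ uniformly on $[0,\infty)$. The function $H_m$ is strictly increasing, and $H_m'$ has the unique maximum point $p_m$ and vanishes at infinity. This proves the three limits.

Let $|t|\le1$. From $A_t\ge t_{-m}+x^m$ and $B_t\le1+|t|+|t|x^m$, we get $A_t/B_t\ge t_{-m}/(1+|t|)$. The value of $A_t/B_t$ at $0$ is $t_{-m}$. In the same way, $B_t/A_t\ge t_m/(1+|t|)$, and this quotient tends to $t_m$ at infinity. Therefore,
\[
\inf r_t=t_{-m}\big(1+\bigOh(|t|)\big),\qquad
\sup r_t=1-t_m\big(1+\bigOh(|t|)\big).
\]
If $1/2+y$ is the mean of these two numbers, then $\theta=\log\frac{1+2y}{1-2y}=4y+\bigOh(|y|^3)$. This gives~\eqref{eq:theta}.
\end{proof}

The infimum and the supremum of $r_t$ need not be analytic in $t$. We therefore work with the main term of~\eqref{eq:theta} first, and absorb the error term at the end.

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
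We proceed in four steps.

\emph{An analytic parametrization.}
Let $\ell_t(u)=\log(A_t(e^u)/B_t(e^u))$ and $z=-\tanh(\ell_t/2)$. For $t=0$, we have $\ell_t(u)=mu$. The equation
\begin{equation}\label{eq:inflection}
z\,\ell_t'^2+\ell_t''-\ell_t'=0
\end{equation}
then has the simple root $u_0=\log p_m$, at which $z=1/m$. By the implicit function theorem, it has a unique root $u(t)$ near $u_0$ for all small $t\in\R^I$, and $u(t)$ is analytic. Similarly, $\ell_t(v)=\theta$ has a unique, analytic solution $v(t,\theta)$ near $0$ for small $t$ and $\theta$.

By~\eqref{eq:derivatives} and Lemma~\ref{lem:continuity}, for small $t\ge0$ the point $(p(r_t),s(r_t))$ has the coordinates
\begin{equation}\label{eq:coordinates}
\xi=u(t)-v(t,\theta)-u_0,\qquad
\eta=\log c_m-\log\frac{(1-z^2)\ell_t'}{4}\bigg|_{u=u(t)},
\end{equation}
with $\theta$ as in~\eqref{eq:theta}. Let $\Phi(t)$ be the point defined by~\eqref{eq:coordinates} with $\theta=2(t_{-m}-t_m)$. The map $\Phi$ is analytic in a full neighborhood of $0\in\R^I$.

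\emph{The partial derivatives.}
Fix $\nu\in I$, and let a dot denote the derivative with respect to $t_\nu$ at $t=0$. At fixed $u$, the derivative of $\ell_t(u)$ is $\varphi(u)=-\sign(\nu)e^{\nu u}$. Put
\[
g=-\varphi'(u_0)=|\nu|\,p_m^\nu>0,
\]
so that $\varphi(u_0)=-g/\nu$ and $\varphi''(u_0)=-\nu g$. Let $L=\varphi(u_0)+m\dot u$ be the derivative of $\ell_t(u(t))$. Along $u=u(t)$, the quantities $z$, $\ell_t'$ and $\ell_t''$ have the derivatives $-(1-m^{-2})L/2$, $-g$ and $-\nu g$, respectively. Differentiating~\eqref{eq:inflection} gives
\[
L=-\frac{2(1+\nu)g}{m^2-1}.
\]
We also have $m\dot v=\dot\theta-\varphi(0)$. Hence~\eqref{eq:coordinates} yields
\[
\dot\eta=\frac{g-L}{m}=\frac{g\,(m^2+1+2\nu)}{m(m^2-1)}>0,\qquad
\dot\xi=\frac{L-\varphi(u_0)+\varphi(0)-\dot\theta}{m}.
\]
If $|\nu|<m$, then $\dot\theta=0$ and $\varphi(0)-\varphi(u_0)=-gE(\nu)$. Thus $\dot\xi+\dot\eta=g(1-E(\nu))/m$, and so $\dot\xi/\dot\eta=\kappa(\nu)$. If $\nu=\pm m$, then $L-\varphi(u_0)=\varphi(0)=\mp1$ and $\dot\theta=\mp2$, so that $\dot\xi=0$.

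\emph{The extreme directions.}
Put
\[
a=-\log p_m=\frac2m\operatorname{artanh}\frac1m<\frac{2}{m^2-1}.
\]
The function $E(\nu)=\int_0^ae^{\nu y}\,dy$ is positive and increasing, and $E(m)=2/(m(m-1))<1$. Hence $\kappa$ is strictly decreasing on $[-m,m]$. We have $\kappa(m-1)<0$, and, because $m\ge3$,
\[
1+\kappa(1-m)>\frac{(m^2-1)(1-a)}{m^2-2m+3}>\frac{m^2-3}{m^2-2m+3}\ge1.
\]
Let $J=I\setminus\{1-m,m-1\}$. We have shown that for every $\nu\in J$, the ratio $\dot\xi/\dot\eta$ lies strictly between $\kappa(m-1)$ and $\kappa(1-m)$. So the partial derivatives of $\Phi$ at $0$ with respect to $t_{1-m}$ and $t_{m-1}$ are linearly independent, and every other one is a combination of these two with strictly positive coefficients.

Let $\Psi(\alpha,\beta)$ be the value of $\Phi$ at $t_{1-m}=\alpha$, $t_{m-1}=\beta$ and $t_\nu=0$ for $\nu\in J$. It is an analytic diffeomorphism near $0$. For small $\alpha,\beta\ge0$, the error term in~\eqref{eq:theta} vanishes, and hence $\Psi(\alpha,\beta)=(p(r_{\alpha,\beta}),s(r_{\alpha,\beta}))\in\Omega_m$. The limits of $\xi/\eta$ along the two axes are as stated.

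Along the Hill line, we have at $h=m$
\[
\frac{d\xi}{dh}=\frac{(m^2-1)a+2}{m(m^2-1)},\qquad
\frac{d\eta}{dh}=-\frac{m^2+1}{m(m^2-1)}.
\]
Their quotient is $\kappa(0)$, which lies strictly between the two extreme values. Thus both coordinates of $\Psi^{-1}(P_h)$ are positive for $h<m$ close to $m$.

\emph{There are no further points.}
The analytic map $G=\Psi^{-1}\circ\Phi$ satisfies $G(t)=(t_{1-m},t_{m-1})$ whenever $t_\nu=0$ for all $\nu\in J$. Near $0$, both of its coordinates have partial derivatives at least some $\gamma>0$ with respect to each $t_\nu$, $\nu\in J$. So for small $t\ge0$, both coordinates of $G(t)$ are at least $\gamma\tau$, where $\tau=\sum_{\nu\in J}t_\nu$. Since $\pm m\in J$, \eqref{eq:theta} and~\eqref{eq:coordinates} give
\[
\Psi^{-1}\big(p(r_t),s(r_t)\big)=G(t)+\bigOh(|t|\tau).
\]
For small $t\ge0$, this point therefore has nonnegative coordinates.

Finally, let $r\in\cR_m$ be arbitrary with $(p(r),s(r))$ close to $P_m$, so that $\Delta=c_m-p(r)s(r)$ is small. Normalize $A$ and $B$ as in the proof of Theorem~\ref{thm:barrier}. By~\eqref{eq:q} and~\eqref{eq:coefficients}, the coefficients $a_m$ and $b_0$ lie in $[1/16,1]$, and all others are $\bigOh(\Delta)$. We divide $A$ and $B$ by $b_0$ and rescale $x$ so that $A$ is monic. This turns $r$ into $r_t$ with $t\ge0$ and $|t|=\bigOh(\Delta)$, without changing position or steepness. Thus every point of $\Omega_m$ sufficiently close to $P_m$ is the image under $\Psi$ of a point with nonnegative coordinates. The theorem follows for small enough $\delta$.
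\end{proof}

\subsection{Markov processes}

The passage from models to rational functions is known, see~\cite{MNDG} for equilibrium models and~\cite{OwenHorowitz} for the use of spanning trees. We include the short arguments. They rely on the following form of the Matrix-Tree Theorem.

\begin{theorem*}[Markov Chain Tree Theorem, cf.~\cite{AnantharamTsoucas}]
For an irreducible Markov process on a finite digraph, the stationary probability of a state $i$ is proportional to the sum, over all spanning trees rooted at $i$, of the product of the rates of their edges.
\end{theorem*}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
\ref{it:equilibrium} By the cycle condition at $x=1$, there are numbers $w_i>0$ such that $w_ik_e=w_jk_{\bar e}$ for every edge $e$ from $i$ to $j$ with reverse edge $\bar e$. As $\eps(e)-\eps(\bar e)=n_j-n_i$, the weights $w_ix^{n_i}$ satisfy detailed balance for every $x>0$. Hence $r=A/(A+B)\in\cR_m$ with
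\[
A=\sum_i\lambda_iw_ix^{n_i},\qquad B=\sum_i(1-\lambda_i)w_ix^{n_i}.
\]
Thus $p(r)s(r)\le c_m$. In the case of equality, \eqref{eq:coefficients} shows that the set of occupancies is $\{0,m\}$. This is impossible for $m\ge2$, because the graph is connected and the occupancy changes by at most $1$ along an edge.

For the last assertion, take the path with the states $0,\dots,m$ and $n_i=i$. Choose rates with $w_0=w_m=1$ and $w_i=\delta$ for $0<i<m$, and let $\lambda_m=1$ be the only nonzero output weight. By Lemma~\ref{lem:continuity}, $(p(r),s(r))\to P_m$ as $\delta\to0$.

\ref{it:general} The product of the rates of a tree $T$ is a positive multiple of $x^{\eps(T)}$. We divide all these products by $x^{\min_T\eps(T)}$. By the Markov Chain Tree Theorem, the stationary probabilities are then proportional to polynomials of degree at most $\Lambda$ with nonnegative coefficients. Since $r$ is not constant, we have $\Lambda\ge1$ and $r\in\cR_\Lambda$. For $\Lambda\ge2$, Theorem~\ref{thm:barrier} applies. For $\Lambda=1$, we have $p(r)=0$ by the proof of Corollary~\ref{cor:barrier}.
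\end{proof}

\end{document}
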